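\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{On the smallest sets in Rolle's theorem for complex polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the least area of a plane set which contains a critical point
of every polynomial $p$ of degree $n$ with $p(i)=p(-i)$ exceeds
$(n-1)^2/(2\pi)$ by a quantity of exact order $\sqrt n$. We construct an
explicit set of this size, and we describe the shape of such sets for large
$n$.
\end{abstract}

\paragraph*{2020 Mathematics Subject Classification:} 30C15 (30C10).

\paragraph*{Key words:} complex Rolle theorem, Grace--Heawood theorem,
critical points of polynomials.

\section{Introduction}

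Throughout, $n$ is a large integer, $m=n-1$, and $|X|$ is the area of a
measurable set $X\subset\C$. Implied constants are absolute unless a
dependence is indicated.

A complex polynomial which takes the same value at two points need not have
a critical point on the segment joining them. If the degree is prescribed,
however, some critical point lies within a bounded distance. We call
$X\subset\C$ a \emph{Rolle set} (of degree $n$) if every polynomial $p$ of
degree $n$ with $p(i)=p(-i)$ has a critical point in $X$. The theorem of
Grace~\cite{Gr} and Heawood~\cite{He} says that the disc
$$
|\zeta|\le\cot\frac{\pi}{n}
$$
is a Rolle set. Its radius cannot be reduced, since
$(\zeta\pm\cot\frac{\pi}{n})^n$ takes equal values at $i$ and $-i$. For the
related results of Szeg\H{o}, Fekete and others we refer to~\cite{RS}.

For real polynomials of bounded degree with $p(1)=p(-1)$,
Tschakaloff~\cite{Ts} found a minimal interval which always contains a
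critical point. In 1936 he asked for a complex analogue (see~\cite{SS2}).
Bl.~Sendov and H.~Sendov~\cite{SS1} developed a general theory of closed
sets of this kind which are minimal under inclusion. In~\cite{SS2} they
found bounded minimal Rolle sets for $n=3$ and $n=4$. For $n\ge5$ they proved
that the double disc
$$
\DD_n=\Bigl\{\Bigl|\zeta-\cot\frac{2\pi}{n}\Bigr|\le\csc\frac{2\pi}{n}\Bigr\}
\cup\Bigl\{\Bigl|\zeta+\cot\frac{2\pi}{n}\Bigr|\le\csc\frac{2\pi}{n}\Bigr\}
$$
is a Rolle set. As far as we know this is the strongest result for general
$n$. We have
\begin{equation}\label{eq:DD}
|\DD_n|=\frac{n^2}{2\pi}+O(1),
\end{equation}
which is asymptotically half the area of the Grace--Heawood disc.

Minimal sets are not unique, and it is natural to compare them by area, a
point of view which we take from the work of Sendov and Sendov. The question
of Tschakaloff then has the following quantitative form.

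\bigskip

{\bf Problem.} {\it Let $A_n$ be the infimum of the areas of the measurable
Rolle sets of degree $n$. How large is $A_n$, and which sets come close to
attaining it? Is $\DD_n$ minimal?}

\bigskip

We are not aware of any earlier lower bound for $A_n$ of order $n^2$.

\section{Statement of the results}

Our main result determines $A_n$ up to a remainder of known order.

\begin{theorem}\label{thm:area}
There are absolute constants $c_1,c_2>0$ such that, for all large $n$,
$$
\frac{(n-1)^2}{2\pi}+c_1\sqrt n\;\le\;A_n\;\le\;
\frac{(n-1)^2}{2\pi}+c_2\sqrt n .
$$
\end{theorem}

Note that the lower bound applies to sets which need not be closed, bounded,
connected or symmetric. The upper bound comes from a strengthening of the
double disc theorem. The map $w\mapsto\cot w$ takes the punctured strip
$|\Re w|<\pi/n$, $w\ne0$, conformally onto $\C\setminus\DD_n$. We show that
this strip can be widened.

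\begin{theorem}\label{thm:set}
There is an absolute constant $C\ge1$ with the following property. Put
$$
g(y)=\frac{y^2}{\pi}\max\Bigl\{0,\;1-\frac{C}{n}-Cny^2\Bigr\}.
$$
Then for all large $n$ the compact set
$$
X_n=\C\setminus\Bigl\{\cot(x+iy):\ |x|<\frac{\pi}{n}+g(y),\ x+iy\ne0\Bigr\}
$$
is a Rolle set. Moreover $X_n\subset\DD_n$ and
$|\DD_n\setminus X_n|=n/\pi+O(\sqrt n)$.
\end{theorem}

We also describe what a Rolle set of area $O(n^2)$ has to contain. By a
\emph{pair of discs} we shall mean a set $D\cup(-D')$, where $D$ and $D'$ are
open discs whose boundaries both pass through $1/\pi$ and $n/\pi$.

\begin{theorem}\label{thm:shape}
Let $L\ge1$, and let $n$ be large in terms of $L$.
\begin{itemize}
\item[\rm(i)] For every Rolle set $X$ with $|X|\le Ln^2$ there is a pair of
discs $Y$ such that $|Y\setminus X|\ll_L n^{4/3}$.
\item[\rm(ii)] For every pair of discs $Y$ with $|Y|\le Ln^2$ there is a
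compact Rolle set $X\supset Y$ such that $|X\setminus Y|\ll_L n^{4/3}$.
\end{itemize}
\end{theorem}

From these theorems we obtain

\begin{cor}\label{cor:min}
For large $n$ the set $\DD_n$ is not minimal, while $X_n$ contains a minimal
closed Rolle set which differs from $X_n$ by a set of area $O(\sqrt n)$.
Every Rolle set $X$ with $|X|=(1+o(1))A_n$ satisfies
$|X\triangle\DD_n|=o(n^2)$.
\end{cor}

Thus the Problem is solved in the asymptotic sense. We do not find the exact
value of $A_n$, or an exactly minimal set, for any particular $n\ge5$, and we
have not computed the degree from which our statements hold.

The proofs do not use the results quoted in \S1. As in the recent work
around Sendov's conjecture~\cite{Tao,Zh,BF}, we integrate $p'$ along a
segment and expand in reciprocals of the critical points. For the lower
bound we use a nonlinear form of Steinhaus's argument on sums of measurable
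sets, together with rounding of convex combinations in the manner of Shapley
and Folkman. The last step of Lemma~\ref{lem:strip} is related to the
arguments of P\'olya~\cite{Po} on zeros of finite Fourier transforms.

\section{Preliminaries}

An integral without limits is taken over $-1\le t\le1$ with respect to $t$.
The numbers $\zeta_1,\dots,\zeta_m$ are the critical points of a polynomial
of degree $n$ with $p(i)=p(-i)$ if and only if
\begin{equation}\label{eq:basic}
\int\prod_{j=1}^m(\zeta_j+it)=0 .
\end{equation}
This equation is invariant under changing the sign of all the $\zeta_j$.
Hence if $X$ is a Rolle set, then so is $-X$.

We shall use the variables
$$
z=\frac{m}{\pi\zeta-1},\qquad \tau=1+i\pi t .
$$
The area element of the $\zeta$-plane is $m^2\pi^{-2}|z|^{-4}$ times that of
the $z$-plane. If no $\zeta_j$ equals $1/\pi$, then~\eqref{eq:basic} reads
\begin{equation}\label{eq:basicz}
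\int\prod_{j=1}^m\Bigl(1+\frac{\tau z_j}{m}\Bigr)=0 .
\end{equation}
For a measurable Rolle set $X$ we denote by $\Omega$ the set of $z\ne0$ for
which $\zeta\notin X$. Thus~\eqref{eq:basicz} has no solution with all
$z_j\in\Omega$. The reason for the shift by $1/\pi$ is the last of the
identities
\begin{equation}\label{eq:moments}
\int e^{\tau}=0,\qquad \int\tau e^{\tau}=-2e,\qquad \int\tau^2e^{\tau}=0 .
\end{equation}

The open discs whose boundaries pass through $1/\pi$ and $n/\pi$ are the sets
$$
D_\theta=\{\zeta:\ \Re\, e^{-i\theta}(z-1)>0\},\qquad |\theta|<\frac{\pi}{2}.
$$
The disc $D_\theta$ has radius $r=m/(2\pi\cos\theta)$ and centre
$1/\pi+re^{-i\theta}$. Its part to the left of the line $\Re\zeta=1/\pi$ lies
in a half-disc of radius $r|\sin\theta|$. So its part to the right of this
line has area at least $\pi r^2(1-\frac12\sin^2\theta)$, and therefore
\begin{equation}\label{eq:pair}
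|D_\theta\cup(-D_{\theta'})|\ge
\frac{m^2}{2\pi}+\frac{m^2}{8\pi}(\tan^2\theta+\tan^2\theta').
\end{equation}

Given $z_1,\dots,z_k$ and $\rho\in\C$, we put
\begin{equation}\label{eq:f}
f(t)=e^{\rho\tau/m}\prod_{j=1}^k\Bigl(1+\frac{\tau z_j}{m}\Bigr),\qquad
Q_l=\sum_{j=1}^k\Bigl|\frac{z_j}{m}\Bigr|^l,\qquad E=m(Q_2^2+Q_3).
\end{equation}
The exponential stands in for the points that have not yet been chosen.

\begin{lemma}\label{lem:local}
There is an absolute constant $\delta>0$ such that if $Q_2\le\delta$, then
$\int f=0$ for exactly one $\rho$ in the disc $|\rho+\sum z_j-m|\le m/2$. For
this $\rho$ we have
$$
\rho=m-\sum z_j+O(E),\qquad \max|f|\le\Bigl|\int\tau f\Bigr| .
$$
\end{lemma}

{\it Proof.} With $\sigma=(\rho+\sum z_j)/m$ we have
$$
f=e^{\sigma\tau}\Bigl(1-\frac{\tau^2}{2m^2}\sum z_j^2+O(Q_2^2+Q_3)\Bigr),
$$
where the second factor does not depend on $\sigma$. The only zero of
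$\int e^{\sigma\tau}=2e^{\sigma}\sin(\pi\sigma)/(\pi\sigma)$ in
$|\sigma-1|\le\frac12$ is a simple one at $\sigma=1$. By Rouch\'e's theorem
$\int f$ has exactly one zero in this disc, and there $\sigma=1+O(Q_2)$. Now
\eqref{eq:moments} gives $\int\tau^2e^{\sigma\tau}\ll Q_2$, whence
$\sigma-1\ll Q_2^2+Q_3$. Finally $f=e^{\tau}+O(\delta)$, so the last
assertion also follows from~\eqref{eq:moments}. \qed

\bigskip

The next lemma says that if $\Omega$ nearly fills a rectangle, then the
exponential in~\eqref{eq:f} can be exchanged for points of $\Omega$.

\begin{lemma}\label{lem:complete}
For every $M\ge1$ there is a constant $C_M$ with the following property. Let
$h_1,h_2\ge C_M/m$. Let $K$ be a closed rectangle in the $z$-plane, of any
orientation, with sides of length at least $3h_1$ and $3h_2$. Let $K^+$ be
the concentric rectangle whose sides are longer by $2h_1$ and $2h_2$
respectively. Assume that
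$$
K^+\subset\{|z|\le4\},\qquad |K^+\setminus\Omega|<\tfrac14h_1h_2 .
$$
If $z_1,\dots,z_k\in\Omega$ with $k\le m-2$, and if the
function~\eqref{eq:f} satisfies
$$
\int f=0,\qquad \max|f|\le M\Bigl|\int\tau f\Bigr|,
$$
then $\rho/(m-k)\notin K$.
\end{lemma}

{\it Proof.} Taking $C_M$ large forces $m$ to be large in terms of $M$. Put
$l=m-k$ and suppose that $\kappa=\rho/l\in K$. We shall add points of
$\Omega$ one at a time, keeping $\int f=0$, $\kappa\in K$ and
$\max|f|\le2M|\int\tau f|$.

Let $l\ge3$. Adding a point $z$ with $|z|\le4$ and replacing $\rho$ by
$\rho-z+\epsilon$, where $|\epsilon|\le1$, multiplies $f$ by
$1+\epsilon\tau/m+O(m^{-2})$. The new integral is
$$
\frac1m\Bigl(\epsilon+O\Bigl(\frac Mm\Bigr)\Bigr)\int\tau f .
$$
By Rouch\'e's theorem it vanishes for some $\epsilon\ll M/m$. At most $m$
such steps multiply $f$ by $1+O(M/m)$, so the bound with $2M$ persists.

To choose $z$, use coordinates parallel to the sides of $K$, and move the
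$\nu$-th coordinate of $\kappa$ away from that of the centre of $K$ by an
amount between $h_\nu/2$ and $h_\nu$. The points so obtained fill a rectangle
of area $h_1h_2/4$ in $K^+$, so one of them lies in $\Omega$. The new value
of $\kappa$ is
$$
\kappa-\frac{z-\kappa-\epsilon}{l-1}.
$$
Since $|\epsilon|\le h_\nu/2$, its $\nu$-th coordinate has moved in the
opposite direction by at most $3h_\nu/2$. Hence it is still in $K$.

We are left with $l=2$, $\rho=2\kappa$. Multiply $f$ by a constant so that
$\int\tau f=1$, and put $J_\nu=\int\tau^\nu e^{-\rho\tau/m}f$. Then
$$
J_0=-\frac{\rho}{m}+O\Bigl(\frac{M}{m^2}\Bigr),\qquad
J_1=1+O\Bigl(\frac Mm\Bigr),\qquad J_2\ll M .
$$
Two further points $z,z'$ with $|z|\le5$ give a solution of~\eqref{eq:basicz}
if
$$
z'=T(z):=-\frac{mJ_0+J_1z}{J_1+J_2z/m}=2\kappa-z+O\Bigl(\frac Mm\Bigr).
$$
By Cauchy's estimate, the M\"obius map $T$ has $T'=-1+O(M/m)$ for $|z|\le4$.
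The rectangle with centre $\kappa$ and sides $h_1,h_2$ lies in $K^+$, and so
does its image under $T$. Its points with $z\notin\Omega$ or
$T(z)\notin\Omega$ have total area less than $\frac34h_1h_2$. Any other point
yields a solution of~\eqref{eq:basicz} in $\Omega$, which is impossible. \qed

\bigskip

For Theorem~\ref{thm:set} we need to know that the solutions
of~\eqref{eq:basic} which nearly avoid $\DD_n$ resemble the two obvious ones.

\begin{lemma}\label{lem:strip}
Let $n\to\infty$ along a sequence. Suppose that $w_j=x_j+iy_j$
$(1\le j\le m)$ satisfy $\max|x_j|\le(\pi+o(1))/n$ and
\begin{equation}\label{eq:basicw}
\int\prod_{j=1}^m(\cos w_j+it\sin w_j)=0 .
\end{equation}
Then, along a subsequence, $\sum|w_j|^2\to0$ and $\sum w_j$ tends to $\pi$ or
to $-\pi$.
\end{lemma}

{\it Proof.} Write $t=\tanh s$. Then
$$
\cos w+it\sin w=\cosh y\,(1-t\tanh y)\bigl(\cos x+i\sin x\tanh(s-y)\bigr).
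$$
Regard $t$ as a random variable on $(-1,1)$ whose density $\psi$ is
proportional to $\prod(1-t\tanh y_j)$. This density is log-concave. Since
$\sum x_j^2\ll1/n$, equation~\eqref{eq:basicw} gives
\begin{equation}\label{eq:char}
\E\, e^{i\varphi(s)}\to0,\qquad \varphi(s)=\sum x_j\tanh(s-y_j).
\end{equation}
Put
$$
b_j(s)=\tanh(s-y_j)-\tanh s=-\frac{\sinh y_j}{\cosh s\cosh(s-y_j)},\qquad
B=\sum b_j^2,
$$
so that $|B'|\le4B$. The density of $s$ is proportional to
$\cosh^{-m-2}s\prod\cosh(s-y_j)$, and its logarithmic derivative is
$\ell=\sum b_j-2t$. From $b_j'=-b_j^2-2tb_j$ we find
$$
(\ell\cosh^2s)'=-(B+2+2t^2)\cosh^2s .
$$
As $\ell(\pm\infty)=\mp2$, the function $\ell$ has exactly one zero $s_0$.
Put $u=|s-s_0|$. Integrating from $s_0$ to $s$ we get
$$
|\ell(s)|\ge\int_0^u\bigl(B(s_0)e^{-4v}+2\bigr)e^{-2(u-v)}\,dv
\ge B(s_0)\,ue^{-4u}+1-e^{-2u}.
$$
Integration by parts gives $\E(u|\ell|)=\E((s_0-s)\ell)=1$. Hence
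$$
\E u\le2,\qquad B(s_0)\,\E(u^2e^{-4u})\le1 .
$$
If $B(s_0)\to\infty$ along a subsequence, then $u\to0$ in probability. This
contradicts~\eqref{eq:char}, because $|\varphi'|\le4$. Therefore $B(s_0)$ is
bounded, and
$$
\Bigl|\varphi(s)-t\sum x_j\Bigr|\le
\Bigl(B(s_0)\sum x_j^2\Bigr)^{1/2}e^{2u}\to0
$$
in probability. Along a subsequence $\sum x_j\to\alpha\in[-\pi,\pi]$, and
$\E e^{i\alpha t}\to0$. In particular $\alpha\ne0$.

The standard deviation of a log-concave density $\psi$ is $O(1/\max\psi)$, so
the densities $\psi$ are uniformly bounded. By Helly's theorem we may assume
that they converge pointwise to a log-concave density $\psi_0$, and then
$\int\psi_0e^{i\alpha t}=0$. Extend $\psi_0$ by zero to
$I_0=[-\pi/|\alpha|,\pi/|\alpha|]$. As $\psi_0$ is unimodal, there are a
constant $c$ and an interval $I\subset I_0$ of half the length of $I_0$ such
that, almost everywhere, $\psi_0\ge c$ on $I$ and $\psi_0\le c$ on
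$I_0\setminus I$. If $t_0$ is the midpoint of $I$, then
$(\psi_0-c)\cos\alpha(t-t_0)$ is non-negative almost everywhere on $I_0$ and
has integral zero. So $\psi_0=c$ almost everywhere on $I_0$. It follows that
$|\alpha|=\pi$ and that $\psi_0$ is constant on $(-1,1)$.

Thus $\psi(\pm\frac12)/\psi(0)\to1$. Multiplying these two relations gives
$\prod(1-\frac14\tanh^2y_j)\to1$, that is, $\sum y_j^2\to0$. Either of them
then gives $\sum y_j\to0$. \qed

\section{Proof of Theorems~\ref{thm:set} and~\ref{thm:shape}}

We begin with Theorem~\ref{thm:set}. Suppose that no $C$ makes $X_n$ a Rolle
set for all large $n$. Then along a sequence with $C\to\infty$ and
$n\to\infty$ there are solutions of~\eqref{eq:basicw} with
$|x_j|<\pi/n+g(y_j)$. Since $g\le1/(4\pi Cn)$, Lemma~\ref{lem:strip} applies,
and by symmetry we may assume that $\sum w_j\to\pi$. Put
$$
v_j=w_j-\frac{\pi}{n}=a_j+iy_j,\qquad V=\sum v_j,\qquad Q=\sum|v_j|^2 .
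$$
Then $V\to0$, $Q\to0$ and $-7/n<a_j<g(y_j)\le1/n$.

With $F(t)=\cos\frac{\pi}{n}+it\sin\frac{\pi}{n}$ we have
$$
\cos w_j+it\sin w_j=F\cdot(\cos v_j+\lambda\sin v_j),\qquad
\lambda=\frac{it\cos\frac{\pi}{n}-\sin\frac{\pi}{n}}{F}=it+O\Bigl(\frac1n\Bigr).
$$
So the integrand in~\eqref{eq:basicw} equals
$$
F^m\Bigl(1+\lambda V-\frac{1+\lambda^2}{2}\sum v_j^2
+O\Bigl(|V|^2+Q^2+\sum|v_j|^3\Bigr)\Bigr).
$$
Here $\int F^m=0$ exactly, and $F^m=e^{i\pi t}+O(1/n)$. Since
$\int ite^{i\pi t}=-2/\pi$ and $\int(1-t^2)e^{i\pi t}=4/\pi^2$, we find first
that $V\ll Q$, and then that
\begin{equation}\label{eq:second}
\sum\Bigl(v_j+\frac{v_j^2}{\pi}\Bigr)\ll\frac Qn+Q^2+\sum|v_j|^3 .
\end{equation}

Put $\mu_j=1/n+ny_j^2$, and call $j$ \emph{near} if $\mu_j\le1/C$ and
\emph{far} otherwise. We have $|v_j|+n|v_j|^2\ll\mu_j$ and
$$
Q^2\le2n\sum_{j\ \rm near}|v_j|^4+2Q\sum_{j\ \rm far}|v_j|^2 .
$$
Hence the left-hand side of~\eqref{eq:second} has modulus at most
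$\sum\epsilon_j|v_j|^2$. Here $\epsilon_j=C_0\mu_j$ for near $j$, with $C_0$
absolute, and $\epsilon_j\ll1/n+\sqrt Q$ for far $j$. In particular
$\max\epsilon_j\to0$. Taking real parts,
\begin{equation}\label{eq:sign}
\sum\Bigl(a_j+\Bigl(\frac1\pi+\epsilon_j\Bigr)a_j^2
-\Bigl(\frac1\pi-\epsilon_j\Bigr)y_j^2\Bigr)\ge0 .
\end{equation}
A term with $a_j<0$ is negative. If $a_j\ge0$, then $g(y_j)>0$, so $j$ is
near and $a_j<y_j^2(1-C\mu_j)/\pi$. As $a_j\le\mu_j$, the term is then less
than
$$
\frac{y_j^2}{\pi}\bigl((1-C\mu_j)(1+\mu_j)-1+\pi C_0\mu_j\bigr),
$$
which is negative once $C>1+\pi C_0$. This contradicts~\eqref{eq:sign}.

Now fix an admissible $C$. The set $\DD_n\setminus X_n$ is the image of the
region $\pi/n\le|x|<\pi/n+g(y)$. There $y^2\le1/n$ and
$|\sin w|^2=(y^2+\pi^2/n^2)(1+O(1/n))$, so that
$$
|\DD_n\setminus X_n|=\Bigl(2+O\Bigl(\frac1n\Bigr)\Bigr)
\int_{-\infty}^{\infty}\frac{g(y)\,dy}{(y^2+\pi^2/n^2)^2}.
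$$
Inserting $g(y)=y^2/\pi+O(y^2/n+\min\{y^2,ny^4\})$ gives $n/\pi+O(\sqrt n)$.
Theorem~\ref{thm:set} is proved.

\bigskip

We turn to Theorem~\ref{thm:shape}(i). From $|X|\le Ln^2$ we get
\begin{equation}\label{eq:origin}
|\{|z|\le r\}\setminus\Omega|\ll Lr^4\qquad(r>0).
\end{equation}
Hence for a small $h_0=h_0(L)$ the square
$$
K_0=\{|\Re z|\le2h_0,\ |\Im z|\le2h_0\}
$$
satisfies the conditions of Lemma~\ref{lem:complete} with $h_1=h_2=h_0$, for
any fixed $M$ and all large $m$.

Let $R=m^{1/3}$ and $\epsilon=C_1R/m$, where $C_1=C_1(L)$ is large. We claim
that $1+\epsilon$ is not in the convex hull of $\Omega\cap\{|z|\le R\}$.
Otherwise it is a convex combination of three points of this set, with
weights $\lambda_\nu$. Take the $\nu$-th point
$\lfloor m\lambda_\nu/(1+\epsilon)\rfloor$ times. For the resulting $k$
points we have
$$
\sum z_j=m+O(R),\qquad Q_2\le\frac{R^2}{m},\qquad E\ll\frac{R^4}{m}=R,\qquad
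m-k\ge\tfrac12C_1R .
$$
Lemma~\ref{lem:local} gives $\rho\ll R$. So $\rho/(m-k)\in K_0$, contrary to
Lemma~\ref{lem:complete}.

It follows that there is a $\theta$ such that
$$
\Re\, e^{-i\theta}z\le(1+\epsilon)\cos\theta\qquad(z\in\Omega,\ |z|\le R).
$$
By~\eqref{eq:origin}, $\Omega$ meets the disc $|z-re^{i\theta}|\le r/2$ for a
small $r=r(L)$, whence $\cos\theta\gg_L1$. A point of $D_\theta\setminus X$
has either $|z|>R$ or $0<\Re\, e^{-i\theta}(z-1)\le\epsilon$. Therefore
$$
|D_\theta\setminus X|\ll_L m^2(R^{-2}+\epsilon)\ll_L m^{4/3}.
$$
The same argument for $-X$ gives the second disc.

To prove (ii), let $Y=D_\theta\cup(-D_{\theta'})$, so that
$\cos\theta,\cos\theta'\gg_L1$. Enlarge $D_\theta$ to the closed disc given
by $\Re\, e^{-i\theta}(z-1)\ge-C_2m^{-2/3}$, where $C_2$ is a large absolute
constant. Do the same with $D_{\theta'}$, and add the disc
$|\zeta|\le n^{2/3}$. The resulting set $X$ has
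$|X\setminus Y|\ll_L n^{4/3}$.

Suppose that $\zeta_1,\dots,\zeta_m\notin X$ satisfy~\eqref{eq:basic}, and
let $P=\sum1/\zeta_j$. Then $\prod(1+it/\zeta_j)=e^{iPt}\gamma(t)$, where
$\gamma-1$ and $\gamma'$ are $O(n^{-1/3})$ on $[-1,1]$. The vanishing of the
integral forces $|P|>1$ and, after an integration by parts,
$\sin P\ll n^{-1/3}e^{|\Im P|}$. So $P=\pi l+o(1)$ with an integer $l\ne0$,
and by symmetry we may assume that $l\ge1$. The mean
$z_*=\frac1m\sum z_j$ satisfies
$$
z_*=l+o(1),\qquad \Re\, e^{-i\theta}(z_*-1)<-C_2m^{-2/3}.
$$
Hence $l=1$. Now $\rho=0$ is the number given by Lemma~\ref{lem:local}, so
that $z_*-1\ll E/m\ll m^{-2/3}$. This is a contradiction if $C_2$ is large,
and Theorem~\ref{thm:shape} follows.

\section{Proof of Theorem~\ref{thm:area}}

The upper bound follows from Theorem~\ref{thm:set} and~\eqref{eq:DD}. For
the lower bound it suffices to consider a Rolle set with
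$$
|X|\le\frac{m^2}{2\pi}+\sqrt m .
$$
Choose $\theta,\theta'$ so that
$$
d=|D_\theta\setminus X|+|(-D_{\theta'})\setminus X|
$$
is within $1$ of its infimum, and put $Y=D_\theta\cup(-D_{\theta'})$. By
Theorem~\ref{thm:shape}(i) we have $d\ll m^{4/3}$. By~\eqref{eq:pair},
\begin{equation}\label{eq:account}
|X|\ge\frac{m^2}{2\pi}+\frac{m^2}{8\pi}(\tan^2\theta+\tan^2\theta')
+|X\setminus Y|-d .
\end{equation}
It is therefore enough to prove that
\begin{equation}\label{eq:goal}
d\ll m^{2/5},\qquad |X\setminus Y|\gg\sqrt m .
\end{equation}

First we estimate $d$. From~\eqref{eq:account} we see that
$\theta,\theta'\to0$ and $|X\setminus Y|\le d+\sqrt m$. Write
$$
\xi=e^{-i\theta}(z-1),\qquad r=1+|z| ,
$$
and let $\mathcal B$ be the rectangle $-1\le\Re\xi\le0$, $|\Im\xi|\le1$ in
the $z$-plane. The corresponding points $\zeta$ lie outside $D_\theta$. They
also lie outside $-D_{\theta'}$, because the $z$-coordinate of $-\zeta$ is
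$-z/(1+2z/m)$, which is bounded and has real part at most $o(1)$. Hence
$|\mathcal B\setminus\Omega|\ll(d+\sqrt m)/m^2$. With a large absolute
constant $C_3$ we put
$$
h=\frac{C_3(d+m)}{m^2}=o(1),
$$
so that $|\mathcal B\setminus\Omega|<h/16$. Lemma~\ref{lem:complete} now
applies with $M=1$, $h_1=h$, $h_2=\frac14$ and
$$
K=\{-\tfrac12\le\Re\xi\le-h,\ |\Im\xi|\le\tfrac12\}.
$$

Let $z_1,\dots,z_k\in\Omega$, $l=m-k\ge2$ and $Q_2\le\delta$. If $\rho$ is
given by Lemma~\ref{lem:local}, then the $\xi$-coordinate of $\rho/l$ is
$(-\sum\xi_j+O(E))/l$, and $\rho/l\notin K$. So, for a small absolute
constant $c>0$,
\begin{equation}\label{eq:key}
\Bigl|\sum\xi_j\Bigr|\le\frac l4\ \text{ and }\ E\le cl
\quad\Longrightarrow\quad \Re\sum\xi_j\le lh+O(E).
\end{equation}

We use~\eqref{eq:key} twice. Let $z\in\Omega$ with $r\le c'm$, where $c'$ is
a small absolute constant, and take $z$ repeated $k=\lfloor m/(8r)\rfloor$
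times. Then $Q_2\le r/m$, $E\le2r^2/m$ and $|k\xi|\le m/8\le l/4$. Hence
\begin{equation}\label{eq:far}
\Re\xi\le O\Bigl(hr+\frac{r^3}{m^2}\Bigr)\qquad(z\in\Omega,\ r\le c'm).
\end{equation}

Next let $R=m^{3/10}$. For $z\in\Omega$ with $r\le R$, \eqref{eq:far} gives
$\Re\xi\le O(hR)$. With a large absolute constant $C_4$ put
$$
\eta(z)=C_4\Bigl(\frac{hR}{m}+\frac{r^4}{m^2}\Bigr).
$$
We claim that $0$ is not in the convex hull of the points $\xi-\eta(z)$ with
$z\in\Omega$, $r\le R$. Otherwise there are three such points and convex
weights $\lambda_\nu$ for which
$$
\sum_\nu\lambda_\nu\xi_\nu=\frac{C_4(hR+E_0)}{m},\qquad
E_0=\frac1m\sum_\nu\lambda_\nu r_\nu^4\le m^{1/5}.
$$
Take the $\nu$-th point $\lfloor(m-20R)\lambda_\nu\rfloor$ times. Then
$20R\le l\le20R+3$ and $Q_2\le R^2/m$, and $E\le2E_0$ by the Cauchy--Schwarz
inequality. The rounding removes less than one copy of each of the three
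points. Consequently
$$
\Bigl|\sum\xi_j\Bigr|\le3R+o(R),\qquad
\Re\sum\xi_j\ge\tfrac12C_4(hR+E_0)-O(hR).
$$
For large $C_4$ this contradicts~\eqref{eq:key}, and the claim is proved.

Hence there is an $\alpha\in[-\pi,\pi]$ such that
\begin{equation}\label{eq:near}
\Re\, e^{-i\alpha}\xi\le\eta(z)\qquad(z\in\Omega,\ r\le R).
\end{equation}
Since $|\mathcal B\setminus\Omega|<h/16$, the set $\Omega$ meets both of the
rectangles $-h\le\Re\xi\le0$, $\frac12\le\pm\Im\xi\le1$. It also has a point
with $\xi=-\frac12+o(1)$. Using these three points in~\eqref{eq:near} we get
$\alpha\ll h$. So~\eqref{eq:far} remains true with $e^{-i\alpha}\xi$ in place
of $\xi$.

We can now bound $|D_{\theta+\alpha}\setminus X|$. On this set
$\Re\, e^{-i\alpha}\xi>0$ and $|z|\asymp r$. A dyadic range of $r$ in which
$\Re\, e^{-i\alpha}\xi\le W$ contributes $O(m^2Wr^{-3})$ to the area, and the
range $r>c'm$ contributes $O(1)$. Using~\eqref{eq:near} for $r\le R$
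and~\eqref{eq:far} for $r>R$, we obtain
$$
|D_{\theta+\alpha}\setminus X|\ll mhR+R+\frac{m^2h}{R^2}+\log m
\ll(d+m)\,m^{-3/5}.
$$
The same argument applies to $-X$ and $\theta'$. By the choice of
$\theta,\theta'$ we conclude that $d\ll(d+m)m^{-3/5}$. This is the first
estimate in~\eqref{eq:goal}. From~\eqref{eq:account} we now also have
\begin{equation}\label{eq:tilt}
\theta,\theta'\ll m^{-3/4}.
\end{equation}

\bigskip

It remains to find a part of $X$ of area $\gg\sqrt m$ between the two discs.
The entire function
$$
\Phi(a)=\int_0^\infty e^{-as-s^2/2}\,ds
$$
has finite order and satisfies $\Phi'(a)=a\Phi(a)-1$, so its zeros are
simple. It does have zeros. Otherwise $\Phi=e^q$ with a polynomial $q$, and
$e^{-q(a)}=a-q'(a)$, which is impossible. For $b>0$ put
$$
\Psi(P)=\int e^{iPt-bt^2/2}.
$$
The substitution $iP=b+a\sqrt b$, $t=1-s/\sqrt b$ gives
$$
\Psi(P)=b^{-1/2}e^{b/2+a\sqrt b}\int_0^{2\sqrt b}e^{-as-s^2/2}\,ds .
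$$
By Hurwitz's theorem, for large $b$ the function $\Psi$ has a simple zero
$P_0$ with $\Re P_0\ll\sqrt b$. We fix $b$ and $P_0$ so that $x_0=\Re P_0/b$
satisfies $|x_0|\le\frac14$.

Let $k=\lfloor m/2\rfloor$ and $y_0=\sqrt{k/b}$. Let $\epsilon<\frac1{20}$ be
a small positive absolute constant, and consider the rectangles
$$
\mathcal R_\pm=\{\zeta:\ |\Re\zeta-x_0|\le\epsilon,\
|\Im\zeta\mp y_0|\le\epsilon y_0\}.
$$
We claim that one of them is contained in $X$. If not, choose
$\zeta_\pm\in\mathcal R_\pm\setminus X$, and form a list
$\zeta_1,\dots,\zeta_k$ from these two points. Whatever the multiplicities
are, for large $m$ we have
$$
\Re\sum\frac1{\zeta_j}=\Re P_0+O(\epsilon),\qquad
\sum\frac1{\zeta_j^2}=-b+O(\epsilon),\qquad
\sum\frac1{|\zeta_j|^3}\ll m^{-1/2}.
$$
As the multiplicity of $\zeta_-$ increases from $0$ to $k$, the imaginary
part of $\sum1/\zeta_j$ passes from a negative value of order $\sqrt m$ to a
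positive one of the same order, in steps $O(m^{-1/2})$. So we can make it
$\Im P_0+O(m^{-1/2})$. Then
$$
\prod_{j=1}^k\Bigl(1+\frac{it}{\zeta_j}\Bigr)
=e^{iP_0t-bt^2/2}\bigl(1+O(\epsilon)\bigr).
$$
The function $f$ in~\eqref{eq:f} is this product times $e^{i\pi\rho t/m}$, up
to a non-zero factor independent of $t$. Since $P_0$ is a simple zero of
$\Psi$, Rouch\'e's theorem gives a $\rho\ll\epsilon m$ with $\int f=0$. For
the same reason
$$
\Bigl|\int\tau f\Bigr|=\pi\Bigl|\int tf\Bigr|\gg\max|f| .
$$
For small $\epsilon$ the point $\rho/(m-k)$ lies in the square $K_0$ of \S4,
taken with $L=1$. This contradicts Lemma~\ref{lem:complete} and proves the
claim.

Every point of $D_\theta$ satisfies $\Re\, e^{i\theta}(\zeta-1/\pi)>0$. On
$\mathcal R_\pm$ we have $|\Re\zeta|\le\frac3{10}<\frac1\pi$ and
$\Im\zeta\ll\sqrt m$. By~\eqref{eq:tilt}, these rectangles do not meet
$D_\theta$, and similarly they do not meet $-D_{\theta'}$. Therefore
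$|X\setminus Y|\ge4\epsilon^2y_0\gg\sqrt m$. This gives~\eqref{eq:goal}, and
with it Theorem~\ref{thm:area}.

\section{Proof of Corollary~\ref{cor:min}}

By Theorem~\ref{thm:set}, $X_n$ is a closed Rolle set properly contained in
$\DD_n$. Since a polynomial has finitely many critical points, the
intersection of a chain of Rolle sets is a Rolle set. By Zorn's lemma $X_n$
contains a minimal closed Rolle set (compare~\cite{SS1}). Its area is at
least $A_n$, and $|X_n|-A_n\ll\sqrt n$ by Theorems~\ref{thm:area}
and~\ref{thm:set}.

Finally let $|X|=(1+o(1))A_n$, and let $Y=D_\theta\cup(-D_{\theta'})$ be
given by Theorem~\ref{thm:shape}(i). Then~\eqref{eq:pair} shows that
$\theta,\theta'\to0$ and $|X\triangle Y|=o(n^2)$. After division by $n$, the
discs forming $Y$ and those forming $\DD_n$ tend to the same two discs, with
diameters $[0,1/\pi]$ and $[-1/\pi,0]$. Hence $|X\triangle\DD_n|=o(n^2)$.

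\end{document}
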